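\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\eps}{\varepsilon}

\title{Band sums of nontrivial knots are not untied by a multiple twist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Imori, Park, and Taniguchi conjecture that no band sum of two nontrivial knots can be untied by one crossing change. We prove the corresponding statement for null-homologous twists of every order $q$ with $|q|\geq 2$, with no hypothesis on the band or the summands. For crossing changes themselves, we prove the conjecture only when the band is homotopically trivial.
\end{abstract}

\vspace{15pt}

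Imori, Park, and Taniguchi conjectured that a band sum of two nontrivial knots has unknotting number at least two \cite[Conjecture 1.1]{IPT}. For the trivial band this is a theorem of Scharlemann \cite{Sch85}. The general case would follow if unknotting number were monotone under ribbon concordance, which is also unknown (see \cite{IPT} and \cite[Problem 1.53]{K3}). This note does not settle the conjecture. We settle its analogue for multiple twists, and we prove the conjecture itself for arbitrary summands and a restricted class of bands.

All links are oriented and lie in $S^3$, and all band surgeries respect orientations. A \textit{band sum} of $K_1$ and $K_2$ is a knot obtained by one band surgery from the split link $K_1\sqcup K_2$. If $c$ is an unknot in the complement of a link $L$ with total linking number zero, then a \textit{$q$-twist} along $c$ replaces $L$ by its image after $1/q$ surgery on $c$. Any number of strands may pass through $c$. A crossing change is an example of a $\pm1$-twist, and a $q$-twist is undone by a $(-q)$-twist along the dual circle.

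\begin{thm}\label{thm:main}
Let $|q|\geq 2$. If a band sum of $K_1$ and $K_2$ is turned into the unknot by a $q$-twist, then one of $K_1$ and $K_2$ is trivial, and the other is turned into the unknot by a $q$-twist.
\end{thm}

\begin{cor}\label{cor:ribbon}
Let $|q|\geq 2$, and suppose there is a ribbon concordance from $K$ to $J$ with one birth and one saddle. If $J$ can be untied by a $q$-twist, then so can $K$.
\end{cor}
\begin{proof}[Proof of Corollary~\ref{cor:ribbon}]
The knot $J$ is a band sum of $K$ and the unknot. By Theorem~\ref{thm:main}, either $K$ is untied by a $q$-twist or $K$ is trivial. In the second case, twist along a circle split from $K$.
\end{proof}

Call a band \textit{homotopically trivial} if its core is properly homotopic, in the exterior of $K_1\sqcup K_2$, to an arc that meets a splitting sphere once. Such a band may be tangled with itself arbitrarily.

\begin{thm}\label{thm:crossing}
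A band sum of two nontrivial knots along a homotopically trivial band has unknotting number at least two.
\end{thm}

For the trivial band, Theorem~\ref{thm:main} follows from work of Goodman-Strauss \cite{GS} and Hayashi--Motegi \cite{HM}, who allow any linking number; see also Lackenby \cite{Lac}. For other bands, Imori--Park--Taniguchi rule out every sequence of null-homologous twists of one sign, provided that the band sum is slice and a summand has nontrivial instanton local equivalence class \cite{IPT}. Theorems~\ref{thm:main} and~\ref{thm:crossing} need no such invariant. They apply, for instance, when both summands are slice and have Alexander polynomial one.

We prove Theorem~\ref{thm:main} by exchanging the order of the band surgery and the twist twice, which yields another band sum of smaller genus. We need four known results. Write $\chi(L)$ for the largest Euler characteristic of a Seifert surface for $L$ without closed components, and call a surface that attains it \textit{taut}. Write $\Delta$ for the distance between two slopes.
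\begin{enumerate}
\item[(A)] A band sum of $K_1$ and $K_2$ has genus at least $g(K_1)+g(K_2)$ \cite{GabBand,Sch89}.

\item[(B)] If surgery on a band $\beta$ turns $L$ into a link $L'$ with $\chi(L')>\chi(L)$, then $\beta$ lies in a taut Seifert surface for $L$ \cite[Theorem 1.6]{HS}; see also \cite{ST}.

\item[(C)] If two Dehn fillings of an irreducible orientable $3$-manifold along one boundary torus are both reducible, then their slopes have distance at most one \cite{GL}.

\item[(D)] Let $N$ be an irreducible $3$-manifold bounded by incompressible tori, let $T$ be one of them, and let $F$ be an incompressible, Thurston norm minimizing surface that misses $T$ and meets every other boundary torus in one essential curve. An \textit{$I$-cobordism} is a cobordism between two closed connected surfaces, each of which injects on $H_1$. Suppose that every $I$-cobordism in $N\setminus F$ starting at $T$ is a collar. Then there is a sequence of taut sutured decompositions
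\[
N\overset{F}{\rightsquigarrow}(M_1,\gamma_1)\overset{S_1}{\rightsquigarrow}\cdots\overset{S_{n-1}}{\rightsquigarrow}(M_n,\gamma_n)
\]
in which each $S_i$ misses $T$ and is either groomed or a product disk. The manifold $M_n$ consists of products and a collar $T\times[0,1]$ of $T=T\times 0$, and $T\times 1$ carries a nonempty family of parallel essential sutures, say of slope $s$. Every filling of $N$ along a slope on $T$ other than $s$ is irreducible, and $F$ is incompressible in it. This is \cite[Theorem 1.8 and its proof]{GabII}.
\end{enumerate}

In (D), we decompose further along vertical annuli and disks so that the products are balls with one suture each. We regard sutures as curves, transverse to $\partial S_i$, that divide $\partial M_i\setminus T$ into $R_+$ and $R_-$. We use only the following properties of the decompositions: $M_i$ is irreducible, $R_\pm$ is incompressible, and no component of $\partial S_i$ bounds a disk in $R_\pm$.

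Let $(M,\gamma)$ be one of the $(M_i,\gamma_i)$, and let $P\subset M$ be a properly embedded orientable surface transverse to $\gamma$. A \textit{height function} for $P$ is a locally constant function $h\colon M\setminus P\to\Z$ that changes by $\pm1$ across each component of $P$. We call the pair $(P,h)$ \textit{admissible} if every component of $P$ is $\pi_1$-injective, has nonempty boundary, and is neither a disk disjoint from $\gamma$ nor an annulus parallel into $T$. Set
\[
I(P)=|\partial P\cap\gamma|-2\chi(P),\qquad \eps(W)=\chi(W\cap R_+)-\chi(W\cap R_-),\qquad e(P,h)=\sum_W h(W)\,\eps(W),
\]
where the sum runs over the closures of the components of $M\setminus P$. Each component of an admissible surface has $I\geq0$. A closed curve transverse to $\gamma$ has equally many arcs in $R_+$ and $R_-$, so $\eps$ is additive over unions of the regions $W$.

The number $I(P)$ is Scharlemann's index of a parameterizing surface \cite{Sch89}. Bounding it from below along a hierarchy is the method of \cite{Sch89,Lac}. The point of the next lemma is the extra term $e$, which plays the role of an Euler class.

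\begin{lem}\label{lem:index}
In the setting of \textup{(D)}, let $(P,h)$ be admissible in $(M_i,\gamma_i)$, and suppose that $P\cap T$ consists of $k$ curves of slope $r$. Then
\[
I(P)-2e(P,h)\geq 2k\,\Delta(r,s).
\]
\end{lem}
\begin{proof}
We use downward induction on $i$. For $i=n$, the components of $P$ are disks and annuli. A disk $D$ that meets the sutures $2m\geq2$ times cuts off a ball $B$. The sutures divide the disk $B\cap\partial M_n$ into $m+1$ disks, and both signs occur, so $2|\eps(B)|\leq 2m-2=I(D)$. Deleting $D$ and correcting $h$ by $\pm1$ on $B$ therefore does not increase $I-2e$. Each component of $M_n$ has $\eps=0$, so we may assume that $P$ is a union of annuli in $T\times[0,1]$. Removing an innermost bigon between $\partial P$ and the sutures lowers $I$ by $2$ and changes $e$ by $\pm1$. When no bigons remain, every region has $\eps=0$, so $e=0$. Exactly $k$ of the annuli run from $T$ to $T\times1$, and each of them meets the sutures at least $2\Delta(r,s)$ times. This proves the case $i=n$.

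Now consider one decomposition $(M,\gamma)\overset{S}{\rightsquigarrow}(M',\gamma')$. The surface $R'_\pm$ is obtained by cutting $R_\pm$ along $\partial S$ and attaching a copy $S_\pm$ of $S$ along one copy of $\partial S\cap R_\pm$, which we call the \textit{seam}. No disk in $R'_\pm$ contains a closed curve of the seam. Indeed, an innermost such curve would bound a disk in $R_\pm$ or a disk component of $S$, and in the second case it would also bound a disk in $R_\pm$ by incompressibility. Since $R'_\pm$ is incompressible, it follows that $S$ is incompressible.

Consider all admissible pairs in $M$ with the same curves on $T$ and with no larger value of $I-2e$. Replace $(P,h)$ by one of these that is transverse to $S$ and minimizes
\[
\bigl(I(P),\ |\partial P\cap\partial S|,\ |P\cap S|\bigr)
\]
lexicographically. Let $P'=P\cap M'$, and let $h'$ be the restriction of $h$. Each arc of $P\cap S$ adds one to the Euler characteristic and creates two intersections with the sutures, so $I(P')=I(P)$. For each region $W$ we have
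\[
\chi(W\cap R'_\pm)=\chi(W\cap R_\pm)+\chi(W\cap S),
\]
so $e(P',h')=e(P,h)$. It remains to show that $(P',h')$ is admissible.

By the usual innermost disk argument, no circle of $P\cap S$ bounds a disk in $P$. Hence the components of $P'$ are $\pi_1$-injective. A component of $P'$ whose whole boundary lies on $T$ is a component of $P$, so it is not an annulus parallel into $T$.

Suppose that $P'$ has a disk component $D$ disjoint from $\gamma'$, say with $\partial D\subset R'_+$. Then $\partial D$ bounds a disk $E\subset R'_+$. Any curve of $\partial P'$ inside $E$ bounds another such component, so we may assume that the interior of $E$ misses $P'$. The curve $\partial D$ is not contained in $R_+$, because $P$ is admissible, and it is not contained in $S_+$, by the previous paragraph. Thus the seam meets $E$ in a nonempty family of arcs. An outermost arc $b$ cuts off a disk $E_0$ with $\partial E_0=a\cup b$ and $a\subset\partial D$. If $E_0\subset R_+$, then pushing $\partial P$ across $E_0$ lowers $|\partial P\cap\partial S|$ without changing $I$ or $e$. So $E_0\subset S$.

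Let $P^*$ be the result of boundary-compressing $P$ along $E_0$. This operation transfers a neighborhood of $E_0$ from one region to an adjacent one. In $R_+$, it cuts the first region along $b$ and adds a band to the second. So $P^*$ inherits a height function, $e$ changes by $\pm1$, and $I$ drops by $2$. By minimality, $P^*$ is not admissible. Its components are $\pi_1$-injective, so one of them is a disk disjoint from $\gamma$. This can happen in two ways.

The first is that $a$ cuts off a disk $D_0\subset P$ disjoint from $\gamma$. Then $D_0\cup E_0$ cobounds a ball with a disk in $R_+$. The interior of the ball misses $P$, since no component of an admissible surface can lie in this ball. Pushing $D_0$ across the ball and past $E_0$ lowers $|\partial P\cap\partial S|$ without changing $I$ or $e$.

The second is that $a$ spans an annulus component $A$ of $P$ with $\partial A\subset R_+$. As $A$ is incompressible and boundary-compresses to a disk parallel into $R_+$, it cobounds a solid torus with an annulus in $R_+$. Delete $A$ and all components of $P$ inside this solid torus, and extend $h$ over it by the adjacent value. The deleted boundary curves are essential in that annulus of $R_+$, so they divide it into annuli and $e$ is unchanged. The index does not increase, and $|\partial P\cap\partial S|$ drops.

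Both possibilities contradict minimality. So $(P',h')$ is admissible, and the induction is complete.
\end{proof}

\begin{lem}\label{lem:disjoint}
Let $L$ be a link that is neither split nor the unknot. Suppose that a $q$-twist along $c$ with $|q|\geq2$ turns $L$ into a split link or the unknot. Then $c$ can be isotoped in $S^3\setminus L$ to miss any given taut Seifert surface $Q$ for $L$.
\end{lem}
\begin{proof}
Let $X$ be the exterior of $L$, and let $X'$ be the exterior of the twisted link. Thus $X$ is irreducible, while $X'$ is reducible or a solid torus. The twist changes $L$, so $c$ does not lie in a ball in $X$, and the exterior $X_c$ of $L\cup c$ is irreducible. Choose a Seifert surface $F$ for $L$ in $X_c$ with the largest possible Euler characteristic. It is incompressible and norm minimizing in $X_c$, and $\chi(F)\leq\chi(Q)$.

An $I$-cobordism $H\subset X_c\setminus F$ starting at the boundary of a tubular neighborhood $\nu(c)$ ends at a torus $T$. This torus separates $c$ from $L$, so it is incompressible in $X_c$. By Haken finiteness we may choose $H$ to be maximal. Put
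\[
V=H\cup\nu(c),\qquad N=X\setminus\operatorname{int}V.
\]
Then (D) applies to $N$, $T$, and $F$; let $s$ be the slope that it provides. Let $V'$ be the result of the surgery on $c\subset V$, so that $X'=N\cup V'$. Both $V$ and $V'$ lie in $S^3$, so each is a solid torus or the exterior of a nontrivial knot. If $V'$ were not a solid torus, then $X'$ would be irreducible and would contain an incompressible torus. Hence $V'$ is a solid torus. Its meridian is $s$. Otherwise (D) would make $X'$ irreducible, hence a solid torus, and would make $F$ incompressible in it. Then $F$ would be a disk and $L$ would be the unknot.

We now position $Q$. If $V$ is a solid torus, isotope $Q$ to meet $V$ in as few meridian disks as possible. Otherwise $T$ is incompressible in $X$, and we isotope $Q$ to meet $T$ in as few curves as possible. In both cases $Q\cap N$ is incompressible and has no disk components and no annulus components parallel into $T$. Suppose that $Q\cap T$ consists of $k>0$ curves of slope $r$. By an isotopy in $N$, arrange that $\partial Q$ misses $\partial F$ and that the curves of $Q\cap F$ are essential in both $Q\cap N$ and $F$.

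Let $P\subset M_1$ be $Q\cap N$ cut along $F$. We may take the sutures of $M_1$ to be disjoint from $\partial Q$, so that $I(P)=-2\chi(Q\cap N)$. As $Q$ and $F$ are homologous in $X$, intersecting paths from a basepoint with $Q-F$ defines a function $h\colon X\setminus(Q\cup F)\to\Z$. This is a height function for $P$, and $(P,h)$ is admissible. The values of $h$ on the two sides of $F$ differ by the same constant $\pm1$ everywhere, so $e(P,h)=\pm\chi(F)$. Applying Lemma~\ref{lem:index} to $h$ or $-h$ gives
\begin{equation}\label{eq:key}
-\chi(Q\cap N)\ \geq\ -\chi(F)+k\,\Delta(r,s)\ \geq\ -\chi(Q)+k\,\Delta(r,s),
\qquad\text{so}\qquad \chi(Q\cap V)\geq k\,\Delta(r,s).
\end{equation}

Suppose that $V$ is a solid torus, with meridian $\mu$ and preferred longitude $\lambda$. The winding number $w$ of $c$ in $V$ is nonzero because $H$ is an $I$-cobordism. In $H_1(H)$ we have $\mu=w\mu_c$ and $\lambda_c=w\lambda$, so killing $\mu_c+q\lambda_c$ kills $\mu+qw^2\lambda$. Thus $s=\mu+qw^2\lambda$, while $r=\mu$ and $\chi(Q\cap V)=k$. Now \eqref{eq:key} reads $k\geq k|q|w^2$, which is false.

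Suppose instead that $V$ is the exterior of a nontrivial knot. No component of $Q\cap V$ is a disk, so \eqref{eq:key} forces $r=s$ and forces $Q\cap V$ to consist of essential annuli. An essential annulus in a knot exterior is meridional or is a cabling annulus. Hence the filling $V(s)$ is either $S^3$ or reducible. The manifolds $V(s)$ and $V'(s)=S^1\times S^2$ are fillings of $H(s)$ along slopes at distance $|q|\geq2$. A non-integral surgery on a knot in $S^3$ has finite first homology, so $V(s)$ is not $S^3$. On the other hand, $H(s)$ is the exterior of a homologically essential knot in $S^1\times S^2$, so it is irreducible. By (C), $V(s)$ is not reducible either.

We conclude that $k=0$. Then $Q$ misses $V$, and reversing the isotopy of $Q$ moves $c$ as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Lambda=K_1\sqcup K_2$. Among all band sums of $K_1$ and $K_2$ that are untied by a $q$-twist, choose one, $K$, of least genus, and let $c$ be the twisting circle. If $K$ is trivial, then so are $K_1$ and $K_2$ by (A), and there is nothing more to prove. Assume that $K$ is nontrivial.

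By (A) we have $\chi(\Lambda)>\chi(K)$. By (B), the band that turns $K$ back into $\Lambda$ lies in a taut Seifert surface $Q$ for $K$. By Lemma~\ref{lem:disjoint} we may assume that $c$ misses $Q$. The twist along $c$ then carries $K$ to an unknot $U$ and carries $\Lambda$ to a two-component link $\Lambda'$, which differs from $U$ by a band surgery. Removing the band from $Q$ and twisting gives a Seifert surface for $\Lambda'$, so
\[
\chi(\Lambda')\geq\chi(K)+1.
\]
The dual circle $c'$ misses this surface, and the $(-q)$-twist along $c'$ returns $\Lambda'$ to the split link $\Lambda$.

We claim that $\Lambda'$ is split. If not, then $\chi(\Lambda')\leq0<\chi(U)$, so by (B) the band that turns $\Lambda'$ into $U$ lies in a taut Seifert surface $Q'$ for $\Lambda'$. Use Lemma~\ref{lem:disjoint} to isotope $c'$ off $Q'$ in the complement of $\Lambda'$. This isotopy may pass through the band. The $(-q)$-twist along the new circle still carries $\Lambda'$ to a link isotopic to $\Lambda$, so it carries $U$ to some band sum $\widetilde K$ of $K_1$ and $K_2$. Removing the band from $Q'$ and twisting gives a Seifert surface for $\widetilde K$ that misses the dual circle. Hence $\widetilde K$ is untied by a $q$-twist, and
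\[
\chi(\widetilde K)\geq\chi(\Lambda')+1\geq\chi(K)+2.
\]
This contradicts the choice of $K$ and proves the claim.

The unknot $U$ is now a band sum of the components of $\Lambda'$, so both are trivial by (A). Moreover, the exterior of $\Lambda\cup c$ has two reducible fillings at distance $|q|\geq2$, so it is reducible by (C). Thus a sphere separates $c$ from a component of $\Lambda$, say $K_2$. The twist does not change $K_2$, so $K_2$ is trivial. Finally, $c$ has linking number zero with both $\Lambda$ and $K_2$, hence with $K_1$, and the $q$-twist along $c$ unties $K_1$.
\end{proof}

For $|q|=1$, inequality \eqref{eq:key} no longer forces $k=0$, and the argument above does not apply. We prove Theorem~\ref{thm:crossing} instead with the trace argument of Fine--Howie--Rosenberger \cite{FHR}. Joseph--Klug--Ruppik--Schwartz \cite{JKRS} used that work to treat connected sums in which neither summand has determinant one. The representations of Kronheimer--Mrowka allow arbitrary summands.

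\begin{proof}[Proof of Theorem~\ref{thm:crossing}]
Let $K$ be the band sum of $K_1$ and $K_2$, and let $\Gamma$ be the fundamental group of the exterior of the saddle cobordism from $K_1\sqcup K_2$ to $K$. This exterior is built from either end by attaching one $2$-handle. So the group of $K$ surjects onto $\Gamma$, and $\Gamma$ is obtained from the group of $K_1\sqcup K_2$ by identifying two meridians joined along the core of the band. The relation depends only on the proper homotopy class of the core, so $\Gamma$ is the group of $K_1\# K_2$. Killing the squares of meridians and passing to the subgroups of index two gives a surjection
\[
\pi_1\Sigma(K)\to\pi_1\Sigma(K_1)*\pi_1\Sigma(K_2),
\]
where $\Sigma$ denotes the branched double cover.

The group of a nontrivial knot has an irreducible $\mathrm{SU}(2)$ representation in which meridians are traceless \cite{KM}. Its projection to $\mathrm{SO}(3)$ kills the squares of meridians and has image of order greater than two. Hence $\pi_1\Sigma(K_1)$ and $\pi_1\Sigma(K_2)$ surject onto nontrivial subgroups $A$ and $B$ of $\mathrm{SO}(3)\subset\mathrm{PSL}_2(\C)$. In particular, $K$ is nontrivial.

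Suppose that $K$ has unknotting number one. By the Montesinos trick, $\Sigma(K)$ is a half-integral surgery on a knot in $S^3$. The meridian of that knot normally generates $\pi_1\Sigma(K)$ and is the square of the core of the surgery. So $A*B$ is normally generated by a square $w^2$. The element $w$ is not conjugate into a factor, since the other factor would then survive. After conjugating, we may write $w=a_1b_1\cdots a_lb_l$ with $l\geq1$ and with all $a_j\in A$ and $b_j\in B$ nontrivial.

Conjugate $A$ and $B$ in $\mathrm{PSL}_2(\C)$ so that no $a_j$ or $b_j$ fixes $\infty$. Their lifts to $\mathrm{SL}_2(\C)$ then have nonzero lower left entries. Put $\tau_z=\left(\begin{smallmatrix}1&z\\0&1\end{smallmatrix}\right)$. The trace of
\[
a_1\tau_zb_1\tau_z^{-1}\cdots a_l\tau_zb_l\tau_z^{-1}
\]
is a polynomial in $z$ whose coefficient of $z^{2l}$ is, up to sign, the product of those entries. It therefore has a root $z$. The homomorphism $A*B\to\mathrm{PSL}_2(\C)$ that is the inclusion on $A$ and conjugation by $\tau_z$ on $B$ is nontrivial and kills $w^2$, a contradiction.
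\end{proof}

\begin{thebibliography}{JKRS21}

\bibitem[BKR26]{K3}
R.~\.{I}.~Baykur, R.~C.~Kirby, and D.~Ruberman, \emph{K3: A new problem list in low-dimensional topology}, American Mathematical Society, 2026.

\bibitem[FHR88]{FHR}
B.~Fine, J.~Howie, and G.~Rosenberger, \emph{One-relator quotients and free products of cyclics}, Proc. Amer. Math. Soc. \textbf{102} (1988).

\bibitem[Gab87a]{GabII}
D.~Gabai, \emph{Foliations and the topology of $3$-manifolds. II}, J. Differential Geom. \textbf{26} (1987).

\bibitem[Gab87b]{GabBand}
D.~Gabai, \emph{Genus is superadditive under band connected sum}, Topology \textbf{26} (1987).

\bibitem[GL96]{GL}
C.~McA.~Gordon and J.~Luecke, \emph{Reducible manifolds and Dehn surgery}, Topology \textbf{35} (1996).

\bibitem[GS97]{GS}
C.~Goodman-Strauss, \emph{On composite twisted unknots}, Trans. Amer. Math. Soc. \textbf{349} (1997).

\bibitem[HM97]{HM}
C.~Hayashi and K.~Motegi, \emph{Only single twists on unknots can produce composite knots}, Trans. Amer. Math. Soc. \textbf{349} (1997).

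\bibitem[HS00]{HS}
M.~Hirasawa and K.~Shimokawa, \emph{Dehn surgeries on strongly invertible knots which yield lens spaces}, Proc. Amer. Math. Soc. \textbf{128} (2000).

\bibitem[IPT26]{IPT}
H.~Imori, J.~Park, and M.~Taniguchi, \emph{Unknotting number, ribbon concordance, and singular instantons}, arXiv:2607.12768.

\bibitem[JKRS21]{JKRS}
J.~Joseph, M.~Klug, B.~Ruppik, and H.~Schwartz, \emph{Unknotting numbers of $2$-spheres in the $4$-sphere}, J. Topol. \textbf{14} (2021).

\bibitem[KM10]{KM}
P.~Kronheimer and T.~Mrowka, \emph{Knots, sutures, and excision}, J. Differential Geom. \textbf{84} (2010).

\bibitem[Lac97]{Lac}
M.~Lackenby, \emph{Surfaces, surgery and unknotting operations}, Math. Ann. \textbf{308} (1997).

\bibitem[Sch85]{Sch85}
M.~Scharlemann, \emph{Unknotting number one knots are prime}, Invent. Math. \textbf{82} (1985).

\bibitem[Sch89]{Sch89}
M.~Scharlemann, \emph{Sutured manifolds and generalized Thurston norms}, J. Differential Geom. \textbf{29} (1989).

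\bibitem[ST89]{ST}
M.~Scharlemann and A.~Thompson, \emph{Link genus and the Conway moves}, Comment. Math. Helv. \textbf{64} (1989).

\end{thebibliography}

\end{document}
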